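\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Well-posedness and equilibria for self-propelled particles]{Well-posedness with vacuum and classification of equilibria for a kinetic model of self-propelled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic equation of Vicsek type introduced by Butt\`a, Flandoli, Ottobre and Zegarlinski, in which particles on a circle are driven by a function $G$ of their local average velocity. We extend its Cauchy theory and its mean-field limit to discontinuous, compactly supported interactions. Solutions exist for every initial probability measure with finite first moment. They are unique if the datum leaves no point out of interaction range, or if it has Gaussian tails. We then answer the question whether three Gaussians are the only stationary states. They are, for every interaction, noise strength and length of the circle, whenever $G'\ge-1$. The constant $-1$ is optimal, and on the unit circle there are counterexamples satisfying all the original hypotheses. The classification rests on a maximum principle for the stationary Kramers equation: the local mean velocity lies between the extreme values of the force.
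\end{abstract}

\maketitle

\section{Introduction}

Large groups of organisms can agree on a direction of motion although each individual reacts only to its neighbours. The Vicsek model \cite{Vicsek} is the best known description of this effect. Its one-dimensional version \cite{CBV} has been compared with experiments on locusts marching in a ring \cite{Buhl}. As a kinetic counterpart of that version, Butt\`a, Flandoli, Ottobre and Zegarlinski \cite{BFOZ} proposed the equation
\begin{equation}\label{nl}
\partial_t f_t=-v\,\partial_x f_t-\partial_v\big\{[G(M_{f_t}(x))-v]f_t\big\}+\sigma\,\partial_{vv}f_t ,
\qquad M_f:=\frac{\varphi*j_f}{\varphi*\rho_f}.
\end{equation}
Here $x$ lies on a circle, $v\in\R$, $\sigma>0$, and $\rho_f=\int f\,\dd v$ and $j_f=\int vf\,\dd v$ are the density and the flux. Thus $M_f(x)$ is the average velocity seen from $x$ through the interaction function $\varphi$. The herding function $G$ is odd and has the fixed points $0,\pm1$. Writing
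\[
\mu_a(v):=(2\pi\sigma)^{-1/2}e^{-(v-a)^2/2\sigma},
\]
one checks that $\mu_0$, $\mu_1$ and $\mu_{-1}$ are stationary.

Three theorems on \eqref{nl} are proved in \cite{BFOZ}, all for a smooth and strictly positive $\varphi$. Theorem 3.6 there gives existence and uniqueness for data with two derivatives in weighted $L^2\cap L^\infty$ spaces. Theorem 4.1 derives \eqref{nl} from a particle system under a fourth moment bound, and its proof includes uniqueness for measure-valued solutions. Theorem 5.1 shows that, for $\varphi=1+\lambda\psi$, a family of stationary states with positive flux which is analytic in $\lambda$ reduces to $\mu_1$. Two problems are left open: to treat compactly supported interactions, and to decide whether the three Gaussians are the only stationary states.

In both problems the obstacle is the denominator of $M_f$. If it is removed, the force in a stationary state is constant, and Garnier, Papanicolaou and Yang \cite{GPY} deduced that all stationary states are Gaussian. The two normalizations were compared, largely numerically, by Butt\`a, Goddard, Hodgson, Ottobre and Painter \cite{BGHOP}, who observed travelling waves without the denominator and none with it. We know of no classification for \eqref{nl} beyond \cite[Theorem 5.1]{BFOZ}. As for the Cauchy problem, compactly supported interactions have been studied for alignment forces that are linear in the velocities, such as that of Motsch and Tadmor \cite{MT}. Weak solutions starting from bounded densities are constructed in \cite{KMT,Sh1}, with uniqueness in \cite{Sh1} for data without vacuum. Rough interactions without noise are treated in \cite{Sh2}.

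We now describe our results. In Sections \ref{sec:wp} and \ref{sec:ps} the function $\varphi\ge0$ is only bounded and almost everywhere continuous, so it may be the normalized indicator of an interval. Theorem \ref{thm:wp} gives a global solution for every initial probability measure with finite first moment, the natural class on which $M_f$ is defined. The solution is unique if every point is within interaction range of the initial mass, which is automatic in the setting of \cite{BFOZ}. If $\varphi$ is bounded below near the origin, it is also unique for all data with Gaussian tails, however large their vacuum. In both cases the particle system converges to it, with no further moment condition (Theorem \ref{thm:ps}).

In Section \ref{sec:cl} we prove that the three Gaussians are the only stationary states, for all $\varphi$, all $\sigma$ and circles of any length, provided that
\begin{equation}\label{no}
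\text{there are no } 0<p<q \text{ such that } G(q)<p \text{ and } G(p)>q .
\end{equation}
This holds whenever $u+G(u)$ is non-decreasing, and in particular for every non-decreasing $G$. When \eqref{no} fails, the classification still holds for $\varphi$ in an explicit neighbourhood of $1$, without any analyticity assumption. The main tool is a maximum principle for the linear Kramers equation (Proposition \ref{prop:mp}).

Section \ref{sec:ex} shows that a condition on $G$ is needed. If $G'(1)<-1$, then every sufficiently long circle carries non-homogeneous stationary states for suitable $\sigma$ and $\varphi$. The same happens on the unit circle when $G'(1)$ is negative enough, so under the hypotheses of \cite{BFOZ} alone the classification is false. The construction also produces travelling waves for increasing $G$, so solutions need not converge to an equilibrium. Appendix \ref{app} contains the proofs of two standard lemmata on the linear equation.

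\subsection{Notation and standing assumptions}

Let $\T=\R/L\mathbb Z$ with $L>0$; in \cite{BFOZ}, $L=1$. The measure $\dd x$ on $\T$ is normalized to have mass one, and measures are identified with their densities when these exist. We set $\X=\T\times\R$ and write $\langle f,\psi\rangle=\int\psi\,\dd f$. The space $\Pone$ of probability measures on $\X$ with finite first moment carries the Wasserstein distance $W_1$. In the definition of $M_f$ we put $0/0=0$. The letter $C$ denotes constants that may change from line to line.

\begin{hypothesis}\label{h1}
The function $\varphi\ge0$ is bounded, Borel and continuous almost everywhere, with $\int_\T\varphi\,\dd x=1$. The function $G$ is bounded and Lipschitz.
\end{hypothesis}

\begin{hypothesis}\label{h2}
$G$ is odd, $G(u)>u$ for $0<u<1$, and $G(u)<u$ for $u>1$.
\end{hypothesis}

Hypothesis \ref{h1} is always in force, while Hypothesis \ref{h2} enters only in the study of equilibria. For a bounded Borel function $b$, let
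\[
\A_b:=v\,\partial_x+(b-v)\,\partial_v+\sigma\,\partial_{vv},
\]
and let $\A_b^*$ be its formal adjoint. A \emph{solution} of \eqref{nl} is a curve $f\in C([0,\infty);\Pone)$ which satisfies
\begin{equation}\label{weak}
\langle f_t,\psi\rangle=\langle f_0,\psi\rangle+\int_0^t\langle f_s,\A_{b_s}\psi\rangle\,\dd s,
\qquad t\ge0,\quad\psi\in C_c^\infty(\X),
\end{equation}
with $b_s=G(M_{f_s})$. A \emph{travelling wave} of speed $c$ is a solution of the form $f(x-ct,v)$. Stationary states are the case $c=0$.

\section{Well-posedness for measure-valued data}\label{sec:wp}

This section is devoted to Theorem \ref{thm:wp}. We first collect what we need on the linear equation and then prove uniqueness. Existence will come from the particle approximation of Section \ref{sec:ps}.

\subsection{The linear problem}

Let $W$ be a standard Brownian motion, and put
\[
\theta_t=1-e^{-t},\qquad \zeta_t=\sqrt{2\sigma}\int_0^te^{-(t-s)}\dd W_s,\qquad
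\xi_t=\sqrt{2\sigma}\int_0^t\theta_{t-s}\,\dd W_s .
\]
For a constant $a$, the operator $\A_a$ generates the semigroup
\begin{equation}\label{Pt}
P^a_t\psi(x,v)=\mathbb E\,\psi\big(x+at+\theta_t(v-a)+\xi_t,\ a+e^{-t}(v-a)+\zeta_t\big).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $b=b_t(x,v)$ be bounded and Borel. Consider \eqref{weak} as a linear equation for Borel families of signed measures whose total variation is locally bounded in time.
\begin{itemize}
\item[(a)] Each finite signed measure $f_0$ gives rise to exactly one solution. If $f_0$ is a probability, then $f_t$ is the law of a process $(x_t,v_t)$ with $\dot x_t=v_t$ and
\begin{equation}\label{vt}
v_t=e^{-t}v_0+\int_0^te^{-(t-s)}b_s(x_s,v_s)\,\dd s+\zeta_t ,
\end{equation}
and for $t>0$ it has an almost everywhere positive density.
\item[(b)] For every $a\in\R$ and every bounded Borel $\psi$,
\begin{equation}\label{duh}
\langle f_t,\psi\rangle=\langle f_0,P^a_t\psi\rangle+\int_0^t\big\langle f_s,(b_s-a)\,\partial_vP^a_{t-s}\psi\big\rangle\,\dd s .
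\end{equation}
\item[(c)] If $i\in\{0,1\}$ and $|\psi|\le(1+|v|)^i$, then $|\partial_vP_t^a\psi|\le Ct^{-1/2}(1+|v|)^i$ for $0<t\le T$, where $C=C(a,\sigma,T)$.
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{app}. We also use the following form of Gronwall's lemma, obtained by iterating the hypothesis once. For a bounded measurable $\delta\ge0$ on $[0,T]$,
\begin{equation}\label{gr}
\delta(t)\le A+B\int_0^t\frac{\delta(s)}{\sqrt{t-s}}\,\dd s\ \ \forall t
\quad\Longrightarrow\quad
\delta(t)\le A(1+2B\sqrt t)\,e^{\pi B^2t}\ \ \forall t.
\end{equation}

\subsection{The non-linear problem}

Let $\varphi_*$ be the largest lower semicontinuous minorant of $\varphi$. It agrees with $\varphi$ at every continuity point, hence almost everywhere.

\begin{theorem}\label{thm:wp}
For every $f_0\in\Pone$, equation \eqref{nl} has a global solution, and every solution has an almost everywhere positive density for $t>0$. The solution is unique in each of the following cases:
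\begin{itemize}
\item[(a)] $\varphi_**\rho_{f_0}(x)>0$ for all $x\in\T$;
\item[(b)] $\varphi$ is bounded below by a positive constant near $0$, and $\langle f_0,e^{\eta v^2}\rangle<\infty$ for some $\eta>0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\inf\varphi>0$, then (a) holds for every $f_0\in\Pone$, and our argument for this case follows \cite[Proposition 4.4]{BFOZ}. Case (b) includes Dirac masses, for which the denominator in \eqref{nl} may vanish initially on most of the circle. Balancing a velocity cut-off against exponential moments is an idea used in \cite{BCC}. We do not know whether uniqueness holds for data that violate (a) and have heavier tails than in (b).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Every $f_0\in\Pone$ is a $W_1$-limit of empirical measures, so existence follows from the first assertion of Theorem \ref{thm:ps}. Positivity follows from Lemma \ref{lem:lin}(a).

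Let $f,g$ be two solutions with the same datum, and set
\[
\delta_i(t)=\langle|f_t-g_t|,(1+|v|)^i\rangle,\qquad \beta_t=|G(M_{f_t})-G(M_{g_t})| .
\]
Subtracting the two identities \eqref{duh} with $a=0$ and using Lemma \ref{lem:lin}(c), we get, for $i=0,1$ and $t\le T$,
\begin{equation}\label{di}
\delta_i(t)\le C\int_0^t\frac{\delta_i(s)+\langle f_s,(1+|v|)^i\beta_s\rangle}{\sqrt{t-s}}\,\dd s .
\end{equation}

\emph{Case (a).} The function $(t,x)\mapsto\varphi_**\rho_{f_t}(x)$ is lower semicontinuous. It is positive at $t=0$ by assumption, and for $t>0$ because $\rho_{f_t}>0$ almost everywhere. Hence $\varphi*\rho_{f_t}$ is bounded away from zero on $[0,T]\times\T$, and so is $\varphi*\rho_{g_t}$. The first moments are bounded on $[0,T]$, so $\sup_x\beta_s\le C\delta_1(s)$. Now \eqref{di} and \eqref{gr} give $\delta_1=0$.

\emph{Case (b).} Split $\T$ into $n$ arcs $J$ so short that $\varphi(x-y)\ge\epsilon>0$ for $x,y\in J$. For any probability $\rho$ on $\T$ we have $\varphi*\rho\ge\epsilon\rho(J)$ on $J$, and therefore
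\begin{equation}\label{kmt}
\int_\T\frac{\rho(\dd x)}{\varphi*\rho(x)}\le\frac n\epsilon .
\end{equation}
This is the form given in \cite{Sh1} of an estimate from \cite{KMT}.

For $R\ge1$, define $M^R_f$ like $M_f$, with $v$ replaced by its truncation to $[-R,R]$. By \eqref{vt} and the assumption on $f_0$, there is $\eta'>0$ such that
\[
\tau_R:=\sup_{s\le1}\langle f_s+g_s,(|v|-R)_+\rangle\le Ce^{-\eta'R^2}.
\]
Fix $s\in(0,1]$ and drop it from the notation. All denominators are positive, and
\[
|M_f-M_f^R|\le\frac{C\tau_R}{\varphi*\rho_f},\qquad
|M_f^R-M_g^R|\le\frac{CR\,\delta_0}{\varphi*\rho_f},\qquad
|M_g^R-M_g|\le\frac{C\tau_R}{\varphi*\rho_g},
\]
where the middle bound uses $|M_g^R|\le R$. We integrate the first two bounds against $\rho_f$. For the third we first change the measure:
\[
\int|G(M_g^R)-G(M_g)|\,\dd\rho_f\le2\|G\|_\infty\delta_0+\Lip(G)\int|M_g^R-M_g|\,\dd\rho_g .
\]
By \eqref{kmt} we obtain $\langle f_s,\beta_s\rangle\le C(R\,\delta_0(s)+\tau_R)$, with $C$ independent of $R$. Then \eqref{di} and \eqref{gr} yield
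\[
\delta_0(t)\le CR\,e^{(Ct-\eta')R^2},\qquad t\le1 .
\]
Letting $R\to\infty$ shows that $f=g$ on some interval $[0,t_0]$ with $t_0>0$. The measure $f_{t_0}$ has a positive density, so case (a) applies from time $t_0$ on.
\end{proof}

\section{Particle system}\label{sec:ps}

Consider $N$ particles with empirical measure $S^N_t=\frac1N\sum_i\delta_{(x^i_t,v^i_t)}$, evolving by
\begin{equation}\label{ps}
\dd x^i_t=v^i_t\,\dd t,\qquad
\dd v^i_t=\big[G(M_{S^N_t}(x_t^i))-v^i_t\big]\dd t+\sqrt{2\sigma}\,\dd W^i_t ,
\end{equation}
where $W^1,\dots,W^N$ are independent Brownian motions. The interaction is bounded and Borel, so \eqref{ps} has a unique weak solution by Girsanov's theorem. We realize these solutions for all $N$ on one probability space, with any coupling.

\begin{theorem}\label{thm:ps}
Let the initial configurations be deterministic, with $S_0^N\to f_0$ in $\Pone$. Then, almost surely, $(S^N)_N$ is relatively compact in $C([0,\infty);\Pone)$ and all its limit points solve \eqref{nl} with datum $f_0$. In particular, in cases (a) and (b) of Theorem \ref{thm:wp},
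\[
\sup_{t\le T}W_1(S^N_t,f_t)\to0\quad\text{almost surely, for every }T>0 .
\]
\end{theorem}

By conditioning, the last convergence holds in probability for random initial data which are independent of the noise and satisfy $W_1(S^N_0,f_0)\to0$ in probability.

\begin{proof}
The map $f\mapsto M_f$ need not be continuous on $\Pone$. We therefore show that limit points have positive densities before identifying their drift.

\smallskip\noindent\textbf{Step 1: compactness.}
Let $H_i$ be the $C^{1/4}([0,T])$ norm of the process $\zeta$ built from $W^i$. For each $N$ these variables are independent, with a fixed law having all moments. A fourth moment estimate and the Borel--Cantelli lemma give $\sup_N\frac1N\sum_iH_i^2<\infty$ almost surely. Writing $v_t^i$ as in \eqref{vt}, we find for $s,t\le T$
\[
|v^i_t|\le|v_0^i|+\|G\|_\infty+H_i,\qquad
W_1(S^N_t,S^N_s)\le\frac{C|t-s|^{1/4}}N\sum_i(1+|v^i_0|+H_i).
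\]
Since $S_0^N$ converges in $\Pone$, the first bound makes $|v|$ uniformly integrable with respect to the measures $S_t^N$. The second gives equicontinuity. We conclude by the Arzel\`a--Ascoli theorem, applied for each integer $T$.

\smallskip\noindent\textbf{Step 2: limit points have positive densities.}
By It\^o's formula, $S^N$ satisfies \eqref{weak} with $b_s=G(M_{S_s^N})$, up to a martingale whose quadratic variation is at most $2\sigma t\|\partial_v\psi\|_\infty^2/N$. Its supremum over $[0,T]$ has fourth moment $O(N^{-2})$. Hence, almost surely, it tends to zero locally uniformly for all $\psi$ in a countable dense subset of $C_c^\infty(\X)$.

Fix an outcome for which this and Step 1 hold, and a subsequence along which $S^N\to f$. The signed measures $G(M_{S^N_t})S^N_t\,\dd t$ are dominated by $\|G\|_\infty S^N_t\,\dd t$. Along a further subsequence they converge vaguely to $b_tf_t\,\dd t$, for some bounded Borel function $b$. Thus $f$ solves the linear equation \eqref{weak} with this $b$. By Lemma \ref{lem:lin}(a), $f_t$ has a positive density for $t>0$.

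\smallskip\noindent\textbf{Step 3: identification of the drift.}
Let $t>0$ and $x_N\to x$. The translates of $S^N_t$ by $-x_N$ converge in $\Pone$ to the translate of $f_t$ by $-x$. This limit is absolutely continuous and $\varphi$ is continuous almost everywhere, so
\[
\varphi*j_{S^N_t}(x_N)\to\varphi*j_{f_t}(x),\qquad
\varphi*\rho_{S^N_t}(x_N)\to\varphi*\rho_{f_t}(x)>0 .
\]
Hence $M_{S_t^N}$ converges uniformly to the continuous function $M_{f_t}$. By dominated convergence in time, $f$ satisfies \eqref{weak} with $b_s=G(M_{f_s})$.
\end{proof}

\section{Invariant measures: classification}\label{sec:cl}

\begin{theorem}\label{thm:cl}
Let Hypotheses \ref{h1} and \ref{h2} hold, and let $L,\sigma>0$ be arbitrary. Assume one of the following:
\begin{itemize}
\item[(i)] $G$ satisfies \eqref{no};
\item[(ii)] $\sup|\varphi-1|\le1/(5\Lip(G))$.
\end{itemize}
Then $\mu_0$, $\mu_1$ and $\mu_{-1}$ are the only stationary states of \eqref{nl}. Under (i) they are also the only travelling waves for which $M_f$ does not change sign.
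\end{theorem}

A pair as in \eqref{no} would satisfy $q+G(q)<p+q<p+G(p)$. This is why (i) holds when $u+G(u)$ is non-decreasing. To prove the theorem we freeze the force and bound the local mean velocity of the resulting linear problem.

\subsection{A maximum principle for the local velocity}

Let $F\colon\T\to\R$ be bounded and Borel. A probability measure $f$ on $\X$ is called \emph{$F$-invariant} if $\A_F^*f=0$ in the sense of distributions. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:inv}
\begin{itemize}
\item[(a)] There is at most one $F$-invariant measure $f$. It has an almost everywhere positive density, and its velocity marginal lies between $\mu_{\inf F}$ and $\mu_{\sup F}$ in the stochastic order. Its flux $j_f$ equals the constant $\alpha:=\int_\T F\rho_f\,\dd x$.
\item[(b)] If $F$ is continuous, then $f$ exists, and it depends weakly continuously on $(F,\sigma)\in C(\T)\times(0,\infty)$.
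\item[(c)] If $Y,h\in L^1(\X)$ satisfy $(1-\A_F^*)Y=h$ with $h\ge0$ and $h\ne0$, then $Y>0$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proposition}[Maximum principle]\label{prop:mp}
Let $f$ be $F$-invariant, with spatial density $\rho$ and flux $\alpha$. Let $a\in\R$, and suppose that $F$ is not almost everywhere equal to $a$. If $F\ge a$, then $\alpha/\rho>a$ almost everywhere. If $F\le a$, then $\alpha/\rho<a$ almost everywhere.
\end{proposition}

The idea is to compare, instead of $f$, the function
\begin{equation}\label{Z}
Z:=\Phi+\sigma f,\qquad \Phi(x,v):=\int_{-\infty}^vwf(x,w)\,\dd w .
\end{equation}
It solves a closed equation, and $\rho$ is an average of $Z$ against a positive weight. The passage from $f$ to $Z$ is in the spirit of the supersymmetric structure of the Kramers operator \cite{TTK}, although we use no result from that theory.

\begin{proof}
The reflection $(x,v)\mapsto(-x,-v)$ exchanges the two assertions, so it suffices to prove both when $\alpha\ge0$. If $\alpha=0$, they follow from $\int F\rho\,\dd x=0$ and $\rho>0$. Let $\alpha>0$. The first assertion is trivial for $a\le0$, and in the second $a\ge\alpha$. We may therefore assume $a>0$.

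\smallskip\noindent\textbf{Step 1: the equation for $Z$.}
By Lemma \ref{lem:inv}(a), $f$ has all moments. So, for $\psi\in C_c^\infty(\X)$, we may test $\A_F^*f=0$ with $\int_v^\infty\psi(x,w)\,\dd w$. This gives the first of the distributional identities
\[
\partial_x\Phi=\sigma\partial_vf+(v-F)f,\qquad \partial_v\Phi=vf .
\]
Since $F$ does not depend on $v$,
\begin{align*}
\A_F^*\Phi&=-v\,\partial_x\Phi+\partial_v[(v-F)\Phi]+\sigma\partial_{vv}\Phi\\
&=-\sigma v\,\partial_vf-v(v-F)f+\Phi+(v-F)vf+\sigma f+\sigma v\,\partial_vf=Z .
\end{align*}
Together with $\A_F^*f=0$, this shows that $\A_F^*Z=Z$.

\smallskip\noindent\textbf{Step 2: comparison.}
Let $Z_a(v)=\alpha\int_{-\infty}^v\mu_a(w)\,\dd w$. From $\sigma\mu_a'=(a-v)\mu_a$ we get $\A_F^*Z_a=Z_a-\alpha(F-a)\mu_a$. Therefore
\[
(1-\A_F^*)(Z_a-Z)=\alpha(F-a)\mu_a .
\]
The flux equals $\alpha$ at almost every $x$, so $\Phi-\alpha=-\int_v^\infty wf\,\dd w$. Using this for $v>0$ and \eqref{Z} for $v<0$, we find
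\[
\iint|\Phi-\alpha\mathbf 1_{v>0}|\,\dd x\,\dd v\le\langle f,v^2\rangle<\infty .
\]
Hence $Z_a-Z\in L^1(\X)$, and Lemma \ref{lem:inv}(c) gives, almost everywhere,
\begin{equation}\label{cmp}
Z<Z_a\quad\text{if }F\ge a,\qquad Z>Z_a\quad\text{if }F\le a .
\end{equation}

\smallskip\noindent\textbf{Step 3: recovering the density.}
Define the positive decreasing functions
\[
m(v)=\int_0^\infty e^{-vy-\sigma y^2/2}\,\dd y,\qquad
K(v)=-m'(v)=\int_0^\infty y\,e^{-vy-\sigma y^2/2}\,\dd y .
\]
They satisfy $vm+\sigma K=1$. Since $\int e^{-vy}\mu_a(v)\,\dd v=e^{-ay+\sigma y^2/2}$, we also have
\begin{equation}\label{ints}
\int_\R KZ_a\,\dd v=\alpha\int_\R m\mu_a\,\dd v=\frac\alpha a,\qquad
\int_\R K\mu_a\,\dd v=\frac1{a^2}.
\end{equation}
For almost every $x$ and every $R>0$, an integration by parts and the identity $vm+\sigma K=1$ give
\begin{equation}\label{ibp}
\int_{-R}^\infty K(v)Z(x,v)\,\dd v=\int_{-R}^\infty f(x,v)\,\dd v+m(-R)\,\Phi(x,-R).
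\end{equation}

Suppose $F\le a$. The last term in \eqref{ibp} is non-positive. Letting $R\to\infty$ and using \eqref{cmp} and \eqref{ints}, we get $\rho(x)\ge\int KZ\,\dd v>\alpha/a$.

Suppose $F\ge a$. As $K$ is decreasing, the stochastic ordering in Lemma \ref{lem:inv}(a) and \eqref{ints} give $\langle f,K\rangle\le a^{-2}$. For $w\le-R$ we have $|w|\,m(-R)\le|w|\,m(w)\le\sigma K(w)$. So, for almost every $x$,
\[
m(-R)\,|\Phi(x,-R)|\le\sigma\int_{-\infty}^{-R}K(w)f(x,w)\,\dd w\longrightarrow0 .
\]
Now \eqref{cmp}, \eqref{ints} and \eqref{ibp} give $\rho(x)=\alpha/a-\int K(Z_a-Z)\,\dd v<\alpha/a$.
\end{proof}

\subsection{Proof of the classification}

The change of variables $(x,v)\mapsto(x-ct,v-c)$ shows that $f(x-ct,v)$ solves \eqref{nl} if and only if $f(x,v+c)$ is $F$-invariant for $F=G(M_f)-c$. If $f(x,v+c)$ has constant flux $\alpha$ and $\rho_f>0$, then
\begin{equation}\label{M}
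j_f=\alpha+c\rho_f,\qquad M_f=c+\frac{\alpha}{\varphi*\rho_f}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cl}]
Let $f$ be the profile of a travelling wave of speed $c$. By Lemma \ref{lem:inv}(a), $\rho_f$ is a positive integrable function. So $\varphi*\rho_f$ is continuous and positive, and the range of $M_f$ is a compact interval $I=[u_-,u_+]$. If $c=0$, then $M_f$ does not change sign, by \eqref{M}. After a reflection of $x$, $v$ and $\varphi$, we may thus assume in all cases that $I\subset[0,\infty)$. Write $G(I)=[a_-,a_+]$.

If $a_-=a_+=a$, the force is constant, and $f=\mu_a$ by uniqueness of the invariant measure. Then $M_f=a$ and $G(a)=a$, so $f$ is one of the three Gaussians.

Suppose $a_-<a_+$. Proposition \ref{prop:mp}, applied with the constants $a_\pm-c$, gives
\begin{equation}\label{jb}
a_-\rho_f<j_f<a_+\rho_f\quad\text{almost everywhere.}
\end{equation}
Convolving with $\varphi$, we obtain $a_-<M_f(x)<a_+$ for every $x$. That is,
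\begin{equation}\label{cover}
I\ \text{ is contained in the interior of }\ G(I).
\end{equation}
Choose $p,q\in I$ with $G(p)=a_+$ and $G(q)=a_-$. By \eqref{cover}, $G(p)>\max(p,q)$ and $G(q)<\min(p,q)$. Hypothesis \ref{h2} then forces $0<p<1<q$. This contradicts (i).

Assume now (ii) and $c=0$, and put $\ell=\Lip(G)\ge1$ and $\lambda=1/(5\ell)$. We have just seen that $u_-<1<u_+<a_+$; in particular $\alpha>0$. Since $|\varphi*\rho_f-1|\le\lambda$, formula \eqref{M} gives
\[
u_+\le\frac{1+\lambda}{1-\lambda}\,u_-\le1+\frac1{2\ell}\le\frac32,
\qquad a_-=G(q)\ge1-\ell(u_+-1)\ge\frac12 .
\]
By \eqref{jb}, $r=\rho_f/\alpha$ takes values in $[1/a_+,1/a_-]$. Moreover $1/M_f=\varphi*r$, and $\varphi$ is the sum of the constant $1-\lambda$ and a non-negative function of mass $\lambda$. Comparing oscillations,
\[
\frac{u_+-u_-}{u_-u_+}\le\lambda\,\frac{a_+-a_-}{a_-a_+}\le\lambda\ell\,\frac{u_+-u_-}{a_-a_+}.
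\]
As $u_-u_+\le3/2$ and $a_-a_+\ge1/2$, this implies $1\le3\lambda\ell=3/5$, a contradiction.
\end{proof}

\begin{remark}
To reach \eqref{cover} we used only that $G(M_f)$ is bounded and that $G$ is continuous on $I$. For a stationary state, $I$ either equals $\{0\}$ or avoids $0$. So, among states with bounded $M_f$, the classification also holds for the discontinuous functions $G(u)=(u+\beta\operatorname{sign}u)/(1+\beta)$, $\beta>0$, which motivate the model in \cite{BFOZ}. In the same class, \eqref{cover} shows that for the Motsch--Tadmor choice $G(u)=u$ every travelling wave is a Gaussian $\mu_a$. Boundedness of $M_f$ is automatic when $\inf\varphi>0$.
\end{remark}

\section{Invariant measures: non-homogeneous examples}\label{sec:ex}

\begin{theorem}\label{thm:ex}
For each $L>0$ there is $\Lambda(L)\in[1,\infty)$, with $\Lambda(L)\to1$ as $L\to\infty$, such that the following holds. Let $G\in C^1(\R)$ have a fixed point $p$ with $|G'(p)|>\Lambda(L)$. Then there are $\sigma>0$ and an even, strictly positive trigonometric polynomial $\varphi$ of mean one for which \eqref{nl} has a travelling wave of speed $p-1$ with non-constant spatial density.
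\end{theorem}

\begin{remark}
The two relevant choices of $p$ are the following.
\begin{itemize}
\item[(i)] For $p=1$ the wave is a stationary state. So for every $G$ with $G'(1)<-1$ the classification fails on all long circles, for suitable $\sigma$ and $\varphi$, and the constant in the sufficient condition $G'\ge-1$ cannot be lowered. For $L=1$, take the odd extension of
\[
G(u)=\frac{\tanh u}{\tanh1}+A(1-u)\chi(u),\qquad u\ge0,
\]
where $0\le\chi\in C_c^\infty(0,\infty)$, $\chi(1)=1$ and $A$ is large. Then $G$ and $\varphi$ satisfy \cite[Hypotheses 1.1 and 1.2]{BFOZ}, and there is a stationary state other than the three Gaussians.
\item[(ii)] For $p=0$ we get a time-periodic solution that converges to no equilibrium. This applies to the increasing functions $G(u)=\tanh(\beta u)/\tanh\beta$, for every $\beta>0$ if $L$ is large, and for large $\beta$ if $L=1$. By Theorem \ref{thm:cl}, $M_f$ changes sign along these waves. We make no claim about their stability, so there is no conflict with the simulations in \cite{BGHOP}.
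\end{itemize}
For general $\varphi$, our results do not decide the classification when \eqref{no} fails but $G'(1)\ge-\Lambda(L)$.
\end{remark}

The waves bifurcate from $\mu_p$. We first compute the response of the density to a small static force, by a calculation akin to the linear stability analysis of \cite{GPY}. We then choose $\sigma$ so that this response has no phase shift. Set $k=2\pi/L$, $\hat h(n)=\int_\T he^{-inkx}\,\dd x$, $z(0,\sigma)=1$, and
\begin{equation}\label{z}
z(\omega,\sigma)=i\omega\int_0^\infty\theta_t\,e^{-i\omega t-\sigma\omega^2(t-\theta_t)}\,\dd t,\qquad\omega\ne0 .
\end{equation}
For a continuous $F>0$, let $r[F,\sigma]=\rho/\alpha$, where $\rho$ and $\alpha$ are the spatial density and the flux of the $F$-invariant measure. By Lemma \ref{lem:inv}, its Fourier coefficients are continuous in $(F,\sigma)$.

\begin{lemma}\label{lem:resp}
Let $n\in\mathbb Z$. As $(\varepsilon,h,\sigma)\to(0,h_0,\sigma_0)$ in $\R\times C(\T)\times(0,\infty)$ with $\varepsilon\neq0$, the $n$-th Fourier coefficient of $\varepsilon^{-1}(r[1+\varepsilon h,\sigma]-1)$ tends to $-z(nk,\sigma_0)\hat h_0(n)$.
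\end{lemma}

\begin{proof}
The invariant measure $f$ tends weakly to $\mu_1$, so $\alpha=1+\varepsilon(\hat h_0(0)+o(1))$. This settles $n=0$. For $\omega=nk\ne0$ and $\psi=e^{-i\omega x}$, formula \eqref{Pt} gives
\[
P^1_t\psi=\exp\Big(-i\omega\big(x+t+\theta_t(v-1)\big)-\sigma\omega^2\int_0^t\theta_\tau^2\,\dd\tau\Big).
\]
Letting $t\to\infty$ in \eqref{duh} with $a=1$, we get
\[
\varepsilon^{-1}\hat\rho(n)=-i\omega\int_0^\infty\theta_t\,\langle f,hP^1_t\psi\rangle\,\dd t .
\]
Since $\theta_t^2/2+\int_0^t\theta_\tau^2\,\dd\tau=t-\theta_t$, the bracket tends to $\hat h_0(n)e^{-i\omega t-\sigma_0\omega^2(t-\theta_t)}$. Dominated convergence and $\alpha\to1$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:res}
For each $k>0$, the function $\operatorname{Im}z(k,\cdot)$ changes sign at some isolated zero $\sigma_*>0$, and $z_*:=z(k,\sigma_*)>0$. One can choose $\sigma_*$ so that $z_*\to1$ as $k\to0$.
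\end{lemma}

\begin{proof}
Put $S(t)=e^{-\sigma k^2(t-\theta_t)}$ and $\lambda=ik+\sigma k^2$. Expanding $\exp(-\sigma k^2e^{-t})$ in \eqref{z}, and alternatively integrating by parts with $S'=-\sigma k^2\theta_tS$, we find
\begin{equation}\label{z2}
z(k,\sigma)=ike^{\sigma k^2}\sum_{n\ge0}\frac{(-\sigma k^2)^n}{n!\,(\lambda+n)(\lambda+n+1)}
=\frac i{\sigma k}+\frac1\sigma\int_0^\infty S(t)e^{-ikt}\,\dd t .
\end{equation}
Thus $z\to(1+ik)^{-1}$ as $\sigma\to0$, and $\sigma z\to i/k$ as $\sigma\to\infty$. So $\operatorname{Im}z$, which is real analytic in $\sigma$, changes sign at an isolated zero. The series also gives
\[
z(k,\sigma)=1+i(\sigma-1)k+O(k^2)\quad\text{as }k\to0,
\]
uniformly for $\sigma\in[1/2,2]$. For small $k$ we can therefore take $\sigma_*$ in this interval, and then $z_*\to1$.

It remains to show that $\operatorname{Re}z>0$. For $t\ge0$,
\[
t-\theta_t=\int_\R(1-\cos ty)\,\nu(y)\,\dd y,\qquad \nu(y)=\frac1{\pi y^2(1+y^2)} .
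\]
Hence $S(|t|)$ is the characteristic function of an infinitely divisible law with L\'evy density $\sigma k^2\nu$. As $S$ is integrable, this law has a continuous density, whose value at $k$ is $\sigma\operatorname{Re}z/\pi$ by \eqref{z2}. The law is a convolution $\Pi_1*\Pi_2$, where $\Pi_1$ is compound Poisson with L\'evy density $\sigma k^2\min(\nu,1)$. Keeping only the one-jump term of $\Pi_1$, we see that the density dominates a positive multiple of $\min(\nu,1)*\Pi_2$, which is continuous and strictly positive.
\end{proof}

We shall use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map from a box in $\R^D$ to $\R^D$ has a zero if, for each $i$, its $i$-th component is positive on one of the two faces normal to the $i$-th axis and negative on the other.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Set $\Lambda(L)=\max(1,1/z_*)$, $\gamma=G'(p)$, $c=p-1$ and $\kappa_*=1/(\gamma z_*)$. Then $0<|\kappa_*|<1$.

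\smallskip\noindent\textbf{Step 1: the interaction.}
Choose an integer $d$ with $d/(d+1)>|\kappa_*|$. Take the Fej\'er kernel of degree $d$, translated by $L/2$ if $\kappa_*<0$. A convex combination of it with the constant $1$ gives a strictly positive polynomial $1+2\sum_{n=1}^d\kappa_n\cos nkx$ with $\kappa_1=\kappa_*$. Put $\kappa_0=1$ and
\[
\Delta_n(\sigma)=1-\gamma\kappa_nz(nk,\sigma),\qquad n\in\mathcal I:=\{0,2,3,\dots,d\}.
\]
We have $\Delta_0=1-\gamma\ne0$. After a small change of $\kappa_2,\dots,\kappa_d$, which preserves positivity, $\Delta_n(\sigma_*)\ne0$ for all $n\in\mathcal I$. Let $\varphi_\kappa$ be the resulting polynomial with $\kappa_1$ replaced by $\kappa$.

\smallskip\noindent\textbf{Step 2: reduction to finitely many equations.}
Let $y$ be a real trigonometric polynomial of degree at most $d$ with $\hat y(1)=0$. For small $\varepsilon>0$ define
\[
s=1+\varepsilon(2\cos kx+y),\qquad F=G(c+1/s)-c,\qquad
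E_\varepsilon=\varepsilon^{-1}\big(s-\varphi_\kappa*r[F,\sigma]\big).
\]
Then $E_\varepsilon$ is a real trigonometric polynomial of degree at most $d$, depending continuously on $(y,\kappa,\sigma)$. Suppose it vanishes, and let $f(x,v+c)$ be the $F$-invariant measure. By \eqref{M}, $M_f=c+1/s$ for the interaction $\varphi_\kappa$, so $F=G(M_f)-c$ and $f$ is a travelling wave of speed $c$. Its density is not constant, because $s$ is not. So it suffices to find a zero of $E_\varepsilon$.

As $\varepsilon\to0$, we have $\varepsilon^{-1}(F-1)\to-\gamma(2\cos kx+y)$ uniformly. Lemma \ref{lem:resp} then gives, locally uniformly in $(y,\kappa,\sigma)$ for $\sigma$ near $\sigma_*$,
\begin{equation}\label{lim}
\frac{\hat E_\varepsilon(n)}{\Delta_n(\sigma)}\to\hat y(n)\quad(n\in\mathcal I),\qquad
-\frac{\hat E_\varepsilon(1)}{\gamma z(k,\sigma)}\to\kappa-\frac1{\gamma z(k,\sigma)} .
\end{equation}

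\smallskip\noindent\textbf{Step 3: solving the equations.}
Fix $\delta>0$ such that $\varphi_\kappa>0$ for $|\kappa-\kappa_*|\le\delta$. Then fix $\delta'\in(0,\sigma_*)$ so small that $\operatorname{Im}z(k,\sigma_*\pm\delta')$ have opposite signs and, for $|\sigma-\sigma_*|\le\delta'$,
\[
\Delta_n(\sigma)\ne0\quad(n\in\mathcal I),\qquad z(k,\sigma)\neq0,\qquad
\Big|\frac1{\gamma z(k,\sigma)}-\kappa_*\Big|<\delta .
\]
Consider the box in $\R^{2d+1}$ given by these ranges of $\kappa$ and $\sigma$, with the $2d-1$ real coordinates of $(\hat y(n))_{n\in\mathcal I}$ in $[-1,1]$. The limits in \eqref{lim} satisfy the sign condition of the Poincar\'e--Miranda theorem on this box. Indeed, the first ones are the coordinates of $y$. The real part of the last one has opposite signs on the faces $\kappa=\kappa_*\pm\delta$, and its imaginary part $\operatorname{Im}z/(\gamma|z|^2)$ has opposite signs on the faces $\sigma=\sigma_*\pm\delta'$. These signs are strict, so for small $\varepsilon$ they are shared by the left-hand sides of \eqref{lim}. Hence $E_\varepsilon$ vanishes at some point of the box.
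\end{proof}

\appendix

\section{Analysis of the linear equation}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We begin with (c). Let $\Sigma_t$ be the covariance matrix of $(\xi_t,\zeta_t)$, which is invertible for $t>0$. Differentiating the Gaussian density in \eqref{Pt} shows that $\partial_vP_t^a\psi$ is the same expectation with the extra factor
\[
N_t=(\theta_t,e^{-t})\,\Sigma_t^{-1}(\xi_t,\zeta_t)^\top .
\]
As $t\to0$, the covariance of $(t^{-3/2}\xi_t,t^{-1/2}\zeta_t)$ tends to the invertible matrix $2\sigma\left(\begin{smallmatrix}1/3&1/2\\1/2&1\end{smallmatrix}\right)$. So $\mathbb EN_t^2\le C/t$, and (c) follows from the Cauchy--Schwarz inequality.

For (b), a cut-off in $v$ extends \eqref{weak} to smooth test functions that decay rapidly with all their derivatives, and then to $C^1$ curves of such functions. If $\psi\in C_c^\infty(\X)$, then $s\mapsto P^a_{t-s}\psi$ is such a curve, and it yields \eqref{duh}. By (c) and the formula for $\partial_vP^a_t$, both sides of \eqref{duh} are integrals of $\psi$ against finite measures. So the identity holds for all bounded Borel $\psi$.

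Uniqueness in (a) follows from (b), (c) and \eqref{gr}, applied to the total variation of the difference of two solutions. By linearity it suffices to prove existence when $f_0$ is a probability. Girsanov's theorem, applied to the process with $b=0$, gives a process satisfying \eqref{vt}, and its laws solve \eqref{weak} by It\^o's formula. The change of measure is an equivalence on bounded time intervals. So for $t>0$ the measure $f_t$ is equivalent to the law obtained for $b=0$, which has a positive density by \eqref{Pt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Let $Q_th$ be the solution of the linear equation \eqref{weak} with $b=F$ and datum $h$. By Lemma \ref{lem:lin}(a), $Q_t$ does not increase the total variation norm $\|\cdot\|$. For $t>0$ it maps non-zero positive measures to measures with positive density.

(a) An $F$-invariant $f$ satisfies $f=Q_1f$, so it has a positive density. If the difference $D$ of two invariant measures were non-zero, both $Q_1D_+$ and $Q_1D_-$ would have positive densities. This would give $\|D\|=\|Q_1D_+-Q_1D_-\|<\|D\|$, which is impossible. For the process started from $f$, \eqref{vt} gives
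\[
\theta_t\inf F\le v_t-e^{-t}v_0-\zeta_t\le\theta_t\sup F ,
\]
and the stochastic ordering follows on letting $t\to\infty$. In particular $f$ has all moments, so we may use test functions of polynomial growth. Functions of $x$ alone show that $j_f$ is constant, and the function $v$ gives its value.

(b) By \eqref{vt}, the averages $T^{-1}\int_0^TQ_t\mu_0\,\dd t$ are tight. Since $\A_F\psi$ is continuous with compact support, their limit points as $T\to\infty$ are $F$-invariant. If $(F_n,\sigma_n)\to(F,\sigma)$, the corresponding invariant measures are tight by (a). Each limit point is $F$-invariant, and so equals $f$.

(c) The measure $Y'=\int_0^\infty e^{-t}Q_th\,\dd t$ has a positive density and solves $(1-\A_F^*)Y'=h$. For $D=Y-Y'$, the family $e^tD$ solves the linear equation with datum $D$. Hence $e^t\|D\|=\|Q_tD\|\le\|D\|$, and $D=0$.
\end{proof}

\end{document}
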